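\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\eul}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Transitive families in II$_1$ factors and Schur roots}
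\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of projections in a von Neumann algebra is transitive if the scalars are the only elements of the algebra that leave all of their ranges invariant. Bannon carried Halmos's problem of finding the smallest transitive family over to II$_1$ factors, where small families have so far been found only in special factors. We solve this problem for every II$_1$ factor with separable predual: the minimum is always four. We also determine all possible traces $t_1,\dots,t_k$ of a transitive family. They are the limits of the trace vectors of transitive families of matrices, subject to the inequality $\sum_i t_i(1-t_i)\geq 1$. When the inequality is strict, free projections with these traces are transitive in the factor that they generate. In particular five free projections suffice, where Bannon used twelve.

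The proofs treat a family of projections as a representation of a star quiver with a real dimension vector. Kac's canonical decomposition supplies the obstructions, and a Baire category argument shows that there are no others. For free projections we prove a uniform version of Schofield's stability theorem, and use it to put an archimedean absolute value on the algebra generated by an endomorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How many subspaces does it take before the only operators preserving all of them are the scalars? In finite dimensions this is a question about representations of star quivers, and the work of Kac \cite{Kac,Kac2} and Schofield \cite{Sch} describes the dimensions that such subspaces can have. Halmos \cite{Hal} raised the question for Hilbert space. In a II$_1$ factor, subspaces again have dimensions, but these are real numbers.

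In this paper we show that the theory of Kac and Schofield gives a complete answer in II$_1$ factors as well. We first state the problem and our results in terms of projections alone, and then indicate where quivers enter.

\subsection{Transitive families}
Let $p=(p_1,\dots,p_k)$ be a family of projections in a von Neumann algebra $M$. Its \emph{endomorphism algebra} is
$$
\End_M(p)=\{x\in M \ |\ (1-p_i)xp_i=0 \text{ for all } i\},
$$
and $p$ is \emph{transitive} in $M$ if $\End_M(p)=\C$. This algebra contains the relative commutant of $p$, but it need not be closed under adjoints. So transitivity asks for more than irreducibility.

In $B(H)$, with $H$ separable and infinite dimensional, Halmos \cite{Hal} found a transitive family of five projections, and Harrison, Radjavi and Rosenthal \cite{HRR} found one of four. Bannon \cite{Ban} began the study of small transitive families in II$_1$ factors. He found five projections in $M\otimes \Mat_2(\C)$ when the factor $M$ has two self-adjoint generators. He also found a transitive family of twelve free projections.

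\subsection{Existence of transitive families}
We call a von Neumann algebra \emph{separable} if its predual is. Our first result gives the minimum in all separable II$_1$ factors.

\begin{theorem}\label{thm:four}
Every separable II$_1$ factor has a transitive family of four projections. No II$_1$ factor has a transitive family of three or fewer.
\end{theorem}

Separability cannot be dropped, since every finite subset of an ultrapower of the hyperfinite II$_1$ factor has a nontrivial relative commutant. In two natural cases we can prescribe the traces by explicit inequalities.

\begin{theorem}\label{thm:explicit}
Let $M$ be a separable II$_1$ factor.
\begin{itemize}
\item If $0<t_i\leq 1/2$ and $t_1+\dots+t_k\geq 2$, then $M$ has a transitive family with traces $t_1,\dots,t_k$.
\item $M$ has a transitive family of $k$ projections, all of trace $s$, if and only if $ks(1-s)\geq 1$.
\end{itemize}
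\end{theorem}

For general traces, let $S_k\subset[0,1]^k$ be the set of vectors $(m_1/n,\dots,m_k/n)$ such that $\Mat_n(\C)$ has a transitive family with ranks $m_1,\dots,m_k$. Define
$$
\Omega_k=\Big\{t\in\overline{S_k}\ \Big|\ \sum_{i=1}^k t_i(1-t_i)\geq 1\Big\}.
$$
Projections of trace $0$ or $1$ impose no condition, so we leave them out.

\begin{theorem}\label{thm:traces}
For $t\in(0,1)^k$, the following are equivalent.
\begin{enumerate}
\item Some II$_1$ factor has a transitive family with trace vector $t$.
\item Every separable II$_1$ factor has a transitive family with trace vector $t$.
\item $t\in\Omega_k$.
\end{enumerate}
\end{theorem}

The inequality alone is not enough. It holds for $t=(\frac12,\frac1{10},\dots,\frac1{10})$ with $k=10$, but then $f=p_2\vee\dots\vee p_{10}\neq 1$, and $p_1M(1-f)$ consists of endomorphisms. For rational $t$, membership in $\Omega_k$ is a finite computation; see Remark~\ref{rmk:rational}.

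Our last result says that free projections are transitive whenever their traces allow it, except possibly in the case of equality.

\begin{theorem}\label{thm:free}
Let $p$ be a family of free projections with trace vector $t\in(0,1)^k$, and let $N$ be the tracial von Neumann algebra that it generates.
\begin{itemize}
\item If $t\in\Omega_k$ and $\sum_i t_i(1-t_i)>1$, then $p$ is transitive in $N$.
\item If $t\notin\Omega_k$, then $p$ is not transitive in $N$.
\end{itemize}
In particular, five free projections of trace $1/2$ are transitive in $N$.
\end{theorem}

So the smallest \emph{free} transitive family has four or five members. Our methods do not decide which.

\begin{problem}
Are four free projections of trace $1/2$ transitive in the factor that they generate?
\end{problem}

\subsection{Transitivity and stability for star quivers}
The dimension vectors of transitive families of matrices are \emph{Schur roots} of the star quiver. Given $t$, we approximate it by integer dimension vectors and take their canonical decompositions into Schur roots. There are two possibilities. If a fixed real Schur root carries a positive proportion of the dimension, then every family with traces $t$ has an endomorphism factoring through a finite dimensional representation. Otherwise, almost all of the dimension is carried by Schur roots pointing in nearly the same direction, and $t\in\Omega_k$.

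In the second case we approximate a given family by families of matrices. Four projections need an extra step, because four general subspaces of dimension $n/2$ in $\C^n$ have $n/2$ independent endomorphisms. We shrink a single line by a large factor. This hardly moves the subspaces in the trace norm, but it forces every endomorphism of norm at most one to be nearly scalar away from that line.

For free projections we prove, with a uniform gap, the stability inequality
$$
\sum_i\tau(e\wedge p_i)<\tau(e)\sum_i t_i\qquad\text{for all projections } e\neq0,1.
$$
In finite dimensions stability implies transitivity, because an endomorphism has an eigenvalue. In a II$_1$ factor it need not have one. We show instead that the singular values of an endomorphism cannot be widely spread, and conclude with Ostrowski's theorem on archimedean fields.

\subsection{Related work}
The closest result to Theorem~\ref{thm:four} is due to Hadwin, Shen, Wu and Yuan \cite{HSWY}. For certain II$_1$ factors $M$, they construct an affiliated operator with trivial commutant in $M$. Its graph, the two axes and the diagonal then form a transitive family of four in $M\otimes\Mat_2(\C)$. Corollary~\ref{cor:affiliated} provides such an operator for every separable II$_1$ factor. Hou and Yuan \cite{HY} describe the reflexive lattice generated by three pairwise complementary projections in a finite von Neumann algebra. For transitive families and quiver representations on Hilbert space, see \cite{HLR,EW}. Franks and Makam \cite{FM} study Schur roots of star quivers in connection with maximum likelihood estimation, and we use their computation for equal ranks in the second part of Theorem~\ref{thm:explicit}.

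\subsection{Organization and notation}
Section~\ref{sec:quiv} contains the facts about quivers and the two possibilities described above. We prove the obstruction in Section~\ref{sec:obs}. In Section~\ref{sec:exist} we construct transitive families and prove Theorems~\ref{thm:four}, \ref{thm:explicit} and \ref{thm:traces}. In Section~\ref{sec:free} we prove Theorem~\ref{thm:free}.

We write $\tau$ for the normalized trace and $\|x\|_2=\tau(x^*x)^{1/2}$. The operator norm is $\|x\|$, and $\Mat_n=\Mat_n(\C)$. For $t\in[0,1]^k$ we put $\alpha_t=(1,t_1,\dots,t_k)$. For $\beta=(\beta_0,\dots,\beta_k)\in\R^{k+1}$ with $\beta_0>0$ we put $\widehat\beta=(\beta_1,\dots,\beta_k)/\beta_0$.

\section{Quiver representations and Schur roots}\label{sec:quiv}

We refer to \cite{DW} for background. The star quiver has vertices $0,1,\dots,k$ and an arrow $i\to0$ for each $i\geq1$. A representation $V$ consists of finite dimensional complex vector spaces $V_0,\dots,V_k$ and linear maps $V_i\to V_0$. Those of dimension vector $\alpha$ are parametrized by
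$$
\Rep(\alpha)=\bigoplus_{i=1}^k\Mat_{\alpha_0,\alpha_i}.
$$
A family of projections in $\Mat_n$ defines a representation, by the inclusions of their ranges, with the same endomorphism algebra.

The Euler form on $\R^{k+1}$ and its quadratic form are
$$
\eul\beta\gamma=\sum_{i=0}^k\beta_i\gamma_i-\gamma_0\sum_{i=1}^k\beta_i,\qquad q(\beta)=\eul\beta\beta .
$$
Note that $q(\alpha_t)=1-\sum_i t_i(1-t_i)$. For representations $V$ and $W$ we have
$$
\eul{\dv V}{\dv W}=\dim\Hom(V,W)-\dim\Ext(V,W).
$$
If $\Ext(V,W)=0$, then $\Ext(V',W)=0$ for every subrepresentation $V'\subseteq V$.

\subsection{Results of Kac and Schofield}
A \emph{brick} is a representation with endomorphism algebra $\C$, and a \emph{Schur root} is the dimension vector of a brick. Being a brick is a Zariski open condition. The maps of a brick with $V_0\neq0$ are injective, since their kernels split off. Hence $S_k$ is the set of all $\widehat\beta$ for Schur roots $\beta$ with $\beta_0>0$.

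The orbit of a brick of dimension $\beta$ has codimension $1-q(\beta)$ in $\Rep(\beta)$. The root $\beta$ is \emph{real} if $q(\beta)=1$. In that case the brick $E$ has a dense orbit and $\Ext(E,E)=0$. Otherwise $q(\beta)\leq0$, and $\beta$ is \emph{imaginary}.

\begin{theorem}[Kac \cite{Kac,Kac2}]\label{thm:kac}
Let $\alpha$ be a dimension vector.
\begin{enumerate}
\item There are Schur roots $\beta^1,\dots,\beta^l$ such that a general representation of dimension $\alpha$ is a direct sum of bricks of these dimensions. For $a\neq b$, we have $\Ext(V,W)=0$ for general $(V,W)\in\Rep(\beta^a)\times\Rep(\beta^b)$.
\item If $0<2\alpha_i\leq\alpha_0$ for all $i\geq1$ and $2\alpha_0\leq\sum_{i\geq1}\alpha_i$, then $\alpha$ is a Schur root, unless $k=4$ and $\alpha$ is a proper multiple of the Schur root $(2,1,1,1,1)$.
\end{enumerate}
\end{theorem}

The list $\beta^1,\dots,\beta^l$ is the \emph{canonical decomposition} of $\alpha$.

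\begin{theorem}[Schofield {\cite[Theorem 6.1]{Sch}}]\label{thm:schofield}
If $\alpha$ is a Schur root, then a general representation of dimension $\alpha$ is stable, in the sense that $\eul\alpha\beta-\eul\beta\alpha<0$ for the dimension vector $\beta$ of every nonzero proper subrepresentation.
\end{theorem}

As usual, there are no nonzero maps between non-isomorphic stable representations.

\begin{proposition}[Franks and Makam {\cite[Section 5]{FM}}]\label{prop:equal}
If $\alpha=(n,m,\dots,m)$ is a dimension vector with $q(\alpha)<0$, then $\alpha$ is a Schur root.
\end{proposition}

\subsection{Real dimension vectors}
The special feature of the star quiver is that $q$ is positive definite on the hyperplane $\beta_0=0$.

\begin{lemma}\label{lem:close}
Let $\beta,\gamma\in\R^{k+1}$ with $\beta_0,\gamma_0>0$ and $\eul\beta\gamma+\eul\gamma\beta\geq0$. Then, in the Euclidean norm,
$$
|\widehat\beta-\widehat\gamma|^2\leq \frac{q(\beta)}{\beta_0^2}+\frac{q(\gamma)}{\gamma_0^2}.
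$$
\end{lemma}

\begin{proof}
The left side is $q(\beta/\beta_0-\gamma/\gamma_0)$. Expand it.
\end{proof}

\begin{definition}
An \emph{obstruction} for $t\in[0,1]^k$ is a representation $E$ with injective maps such that $\eul{\alpha_t}{\dv E}>0$, and $\eul{\dv E'}{\alpha_t}>0$ for every nonzero subrepresentation $E'\subseteq E$.
\end{definition}

\begin{proposition}\label{prop:dichotomy}
Every $t\in[0,1]^k\setminus\Omega_k$ has an obstruction.
\end{proposition}

\begin{proof}
Let $\alpha^{(n)}=(n,\lfloor nt_1\rfloor,\dots,\lfloor nt_k\rfloor)$. A general representation of this dimension has injective maps. So every root $\beta$ in the canonical decomposition of $\alpha^{(n)}$ has $\beta_0>0$.

Suppose first that some real Schur root $\beta$ occurs $c_n$ times in this decomposition, with $\limsup c_n/n>0$. Let $E$ be the brick of dimension $\beta$. Its orbit is dense. So when $c_n\geq1$, Theorem~\ref{thm:kac} gives a representation $V=E^{\oplus c_n}\oplus W$ of dimension $\alpha^{(n)}$ with $\Ext(E,V)=\Ext(V,E)=0$. For $0\neq E'\subseteq E$ we also have $\Ext(E',V)=0$. Therefore
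\begin{equation}\label{eq:real-summand}
\eul{\alpha^{(n)}}{\dv E}=\dim\Hom(V,E)\geq c_n,\qquad
\eul{\dv E'}{\alpha^{(n)}}=\dim\Hom(E',V)\geq c_n .
\end{equation}
Dividing by $n$ and passing to the limit shows that $E$ is an obstruction.

Suppose now that there is no such root. We show that $t\in\Omega_k$. Fix $L\geq1$, and call a Schur root \emph{small} if it is real and $0<\beta_0<L$. There are finitely many small roots, so together they contribute $o(n)$ to the zeroth coordinate of $\alpha^{(n)}$. Every other root $\beta$ in the decomposition has $q(\beta)/\beta_0^2\leq L^{-2}$. Any two of these have nonnegative Euler forms with each other, by Theorem~\ref{thm:kac}. By Lemma~\ref{lem:close}, their normalizations $\widehat\beta$ are within $\sqrt2/L$ of each other.

The normalization of $\alpha^{(n)}$ tends to $t$, and it is the average of the $\widehat\beta$ with weights $\beta_0/n$. Taking $n$ large, we find a Schur root $\beta$ with $|\widehat\beta-t|\leq2/L$ and $q(\beta/\beta_0)\leq L^{-2}$. Letting $L\to\infty$ gives $t\in\overline{S_k}$ and $q(\alpha_t)\leq0$.
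\end{proof}

Next we record what $t\in\Omega_k$ provides. A line $\ell\subset\C^n$ is \emph{separating} for a unital subalgebra $\A\subseteq\Mat_n$ if the scalars are the only elements of $\A$ that preserve $\ell$. In that case $\A/\C$ embeds in $\Hom(\ell,\C^n/\ell)$, so $\dim\A\leq n$.

\begin{proposition}\label{prop:models}
Let $t\in\Omega_k$. There are an infinite set $I$ of positive integers and dimension vectors $\alpha^{(n)}=(n,m_1,\dots,m_k)$ for $n\in I$, with $m_i=m_i(n)\leq n$ and $\alpha^{(n)}/n\to\alpha_t$, such that the following holds. Among the families of projections in $\Mat_n$ with ranks $m_1,\dots,m_k$, those whose endomorphism algebra has a separating line are dense.
\end{proposition}

\begin{proof}
The pairs consisting of a family and a separating line form a Zariski open subset of a product of Grassmannians. So it suffices to find one pair for each $n\in I$.

Write $t$ as a limit of vectors $\widehat\beta$ for Schur roots $\beta$. If $\beta_0$ is unbounded along this sequence, take a subsequence of these roots. Every line is separating for the endomorphism algebra of a brick.

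Otherwise $t=\widehat\beta$ for a single Schur root $\beta$, which is imaginary because $q(\alpha_t)\leq0$. By Theorem~\ref{thm:schofield}, and since no orbit is dense, there are infinitely many non-isomorphic stable representations of dimension $\beta$. A direct sum of $r$ of them has dimension $r\beta$ and endomorphism algebra $\C^r$. A vector with a nonzero component in each summand spans a separating line.
\end{proof}

\section{Obstructions to transitivity}\label{sec:obs}

Let $M$ be a II$_1$ factor. We will solve linear equations over $M$ by counting dimensions. Suppose $T$ is a matrix over $M$ with $d$ columns whose range projection has trace less than $d$, where the trace is the sum of the values of $\tau$ on the diagonal. Then the kernel projection of $T$ is a nonzero element of $\Mat_d(M)$. One of its columns is a nonzero $a\in M^d$ with $Ta=0$. The same holds for row vectors, by taking adjoints.

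\begin{proposition}\label{prop:obstruction}
Let $p$ be a family of projections in a II$_1$ factor $M$, with trace vector $t\in[0,1]^k$. If $t$ has an obstruction, then $p$ is not transitive.
\end{proposition}

\begin{proof}
Let $E$ be an obstruction, and regard each $E_i$ as a subspace of $E_0$. Consider the equations
$$
\psi p_i\in E_i\otimes M\quad(1\leq i\leq k)
$$
for $\psi\in E_0\otimes M$. There are $\dim E_0$ unknowns, and the $i$th condition takes values in $(E_0/E_i)\otimes Mp_i$. Since
$$
\dim E_0-\sum_i t_i(\dim E_0-\dim E_i)=\eul{\alpha_t}{\dv E}>0,
$$
there is a solution $\psi\neq0$. Write $\psi=\sum_{j=1}^d v_j\otimes b_j$, with both the $v_j$ and the $b_j$ linearly independent. Let $E_0'$ be the span of the $v_j$ and let $E_i'=E_i\cap E_0'$. This is a nonzero subrepresentation of $E$, and $\psi p_i\in E_i'\otimes M$.

Now consider the equations $(1-p_i)\varphi(E_i')=0$ for a linear map $\varphi:E_0'\to M$. Since
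$$
\dim E_0'-\sum_i(1-t_i)\dim E_i'=\eul{\dv E'}{\alpha_t}>0,
$$
there is a solution $\varphi\neq0$. For $y\in M$ put
$$
x(y)=\sum_{j=1}^d\varphi(v_j)\,y\,b_j .
$$
Then $x(y)p_i$ is the image of $\psi p_i$ under $v\otimes b\mapsto\varphi(v)yb$, so it lies in $p_iM$. Thus $x(y)\in\End_M(p)$.

Because $M$ is a factor, the multiplication map from the algebraic tensor product $M\otimes M'$ to $B(L^2(M))$ is injective \cite[Theorem 5.5.4]{KR}. As $\sum_j\varphi(v_j)\otimes b_j\neq0$, it follows that $x(y)\neq0$ for some $y$. Write $1$ as a finite sum of projections of trace less than $1/d$. For one of them, say $e$, we have $x(ye)\neq0$. The range projection of $x(ye)$ has trace at most $d\tau(e)<1$, so $x(ye)$ is not a scalar.
\end{proof}

\section{Constructing transitive families}\label{sec:exist}

\subsection{Shrinking a line}
Let $P\in\Mat_n$ be the projection onto a line $\ell$, where $n\geq2$. For $0<s\leq1$ put $g_s=1-P+sP$. For any subspace $V\subseteq\C^n$, both $V$ and $g_sV$ contain $V\cap\ell^\perp$ with codimension at most one. So their projections differ by a matrix of rank at most two, however small $s$ is.

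\begin{lemma}\label{lem:shrink}
Suppose $\ell$ is separating for $\A\subseteq\Mat_n$, and let $0<\eps\leq1$. There is an $s$ with the following property. For every von Neumann algebra $Q$ and every $x\in g_s\A g_s^{-1}\otimes Q$ with $\|x\|\leq1$, there is $z\in1\otimes Q$ such that
$$
\|(1-P)(x-z)(1-P)\|\leq\eps\qquad\text{and}\qquad\|z\|\leq2 .
$$
\end{lemma}

\begin{proof}
Let $\tr$ be the normalized trace of $\Mat_n$. On $\A$, the map $a\mapsto(1-P)aP$ has kernel $\C$. So there is a linear map $\Lambda:\Mat_n\to\Mat_n$ with
$$
a-\tr(a)1=\Lambda\big((1-P)aP\big)\qquad(a\in\A).
$$
Choose $s$ with $s\|\Lambda\|_{cb}\leq\eps$, where $\|\Lambda\|_{cb}$ is the completely bounded norm.

Put $a=g_s^{-1}xg_s\in\A\otimes Q$ and $z=1\otimes(\tr\otimes\mathrm{id})(a)$. Since $(1-P)aP=s(1-P)xP$, we get $\|a-z\|\leq\eps$. Since $(1-P)a(1-P)=(1-P)x(1-P)$, the first inequality follows. It implies the second, because $\|z\|=\|(1-P)z\|$.
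\end{proof}

\subsection{A category argument}
Let $R$ be the hyperfinite II$_1$ factor. Let $\mathcal P_t$ be the set of families of projections in $R$ with trace vector $t$. It is a complete metric space for $\|\cdot\|_2$.

\begin{theorem}\label{thm:generic}
Let $M$ be a separable von Neumann algebra containing $R$ as a von Neumann subalgebra with the same unit, and let $t\in\Omega_k\cap(0,1)^k$. Then $\End_M(p)=R'\cap M$ for all $p$ in a dense $G_\delta$ subset of $\mathcal P_t$.
\end{theorem}

\begin{proof}
Write $R$ as the closure of an increasing union of unital matrix subalgebras $B_j$. Let $u$ be a matrix unit of some $B_j$, let $\varphi$ lie in a fixed countable dense subset of $M_*$, and let $\delta>0$ be rational. Define a normal functional by $\psi(x)=\varphi(xu-ux)$, and put
$$
\mathcal Z=\{p\in\mathcal P_t\ |\ |\psi(x)|\geq\delta\text{ for some }x\in\End_M(p)\text{ with }\|x\|\leq1\}.
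$$
If $p$ avoids all of these countably many sets, then every element of $\End_M(p)$ commutes with every $u$, and so $\End_M(p)=R'\cap M$. The set $\mathcal Z$ is closed, because the unit ball of $M$ is weak* compact and convergence in $\mathcal P_t$ implies $\sigma$-strong convergence. It remains to show that $\mathcal Z$ has empty interior.

Fix $p\in\mathcal P_t$ and a small $\eps>0$. We construct $\widetilde p\in\mathcal P_t\setminus\mathcal Z$ with $\|\widetilde p_i-p_i\|_2=O(\sqrt\eps)$, where the implied constants are absolute.

\emph{Step 1: a matrix algebra.} Choose $B=B_j\cong\Mat_d$ containing $u$ and containing projections $p_i'$ with $\|p_i'-p_i\|_2\leq\sqrt\eps$. Take $(n,m_1,\dots,m_k)$ from Proposition~\ref{prop:models}, with $n\geq d/\eps$ so large that
\begin{equation}\label{eq:room}
0\leq t_i-(1-\eps)m_i/n\leq\eps\qquad(1\leq i\leq k).
\end{equation}
This is possible since the middle term tends to $\eps t_i$.

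Let $r=\lfloor n/d\rfloor$. Choose a projection $e'\in B'\cap R$ of trace $(1-\eps)dr/n$, and a copy of $\Mat_r$ in $B'\cap R$ with unit $e'$. Together with $Be'$ it generates a copy of $\Mat_{dr}$, whose minimal projections have trace $(1-\eps)/n$. Adding $n-dr$ further orthogonal projections of that trace, we extend it to an algebra $A\cong\Mat_n$ in $R$. If $e$ is the unit of $A$, then
$$
Be'\subseteq A,\qquad\tau(1-e)=\eps,\qquad\tau(1-e')\leq2\eps .
$$

\emph{Step 2: the family.} The projection $p_i'e'\in A$ is within $O(\sqrt\eps)$ of $p_i$. Projections satisfy $|\tau(f)-\tau(f')|\leq\|f-f'\|_2^2$, so its trace is $(1-\eps)m_i/n+O(\eps)$. Hence a further change of size $O(\sqrt\eps)$ gives it rank $m_i$ in $A$. By Proposition~\ref{prop:models}, we can then perturb these projections so that their endomorphism algebra $\A\subseteq A$ has a separating line. Let $P\in A$ be the projection onto that line.

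Take $s$ from Lemma~\ref{lem:shrink} and apply $g_s$ to the $k$ ranges. This moves each projection by at most $\sqrt{2/n}$. We obtain projections $y_i\in A$ of rank $m_i$, with $\|y_i-p_i\|_2=O(\sqrt\eps)$ and $\End_A(y)=g_s\A g_s^{-1}$. By \eqref{eq:room}, we can add a subprojection of $1-e$ to $y_i$ to obtain a projection $\widetilde p_i$ of trace exactly $t_i$.

\emph{Step 3: the estimate.} Let $x\in\End_M(\widetilde p)$ with $\|x\|\leq1$. Write $eMe=A\otimes Q$. Since $e$ commutes with $\widetilde p$, we have
\begin{equation}\label{eq:corner}
exe\in g_s\A g_s^{-1}\otimes Q .
\end{equation}
Put $h=e-P$, so that $\tau(1-h)\leq2\eps$. Lemma~\ref{lem:shrink} gives $z\in eMe$ commuting with $A$, with $\|z\|\leq2$ and $\|h(x-z)h\|\leq\eps$.

For $\chi\in M_*$, let $\omega_\chi(\eps)$ be the supremum of $|\chi(fw)|$ and $|\chi(wf)|$ over all contractions $w\in M$ and all projections $f\in R$ with $\tau(f)\leq2\eps$. Then $\omega_\chi(\eps)\to0$ as $\eps\to0$. Indeed, for a normal state $\chi$ both quantities are at most $\chi(f)^{1/2}$, and normal states span $M_*$.

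Since $z$ commutes with $ue'$ and $e'$ commutes with $u$, we have
\begin{align*}
zu-uz&=zu(1-e')-(1-e')uz,\\
x-z&=h(x-z)h+(1-h)(x-z)+h(x-z)(1-h).
\end{align*}
Therefore $|\psi(x)|\leq4\omega_\varphi(\eps)+\eps\|\psi\|+6\omega_\psi(\eps)$. This is less than $\delta$ for small $\eps$, so $\widetilde p\notin\mathcal Z$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:four}, \ref{thm:explicit} and \ref{thm:traces}}
We need a theorem of Popa \cite{Popa}: every separable II$_1$ factor $M$ contains a hyperfinite II$_1$ subfactor $R$ with $R'\cap M=\C$.

\begin{proof}[Proof of Theorem~\ref{thm:traces}]
Propositions~\ref{prop:dichotomy} and \ref{prop:obstruction} show that (1) implies (3). Popa's theorem and Theorem~\ref{thm:generic} show that (3) implies (2). Clearly (2) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
In the first part, $\sum_i t_i(1-t_i)\geq\frac12\sum_i t_i\geq1$. The rational vectors satisfying the hypotheses are dense among all such vectors, and they lie in $S_k$ by Theorem~\ref{thm:kac}(2). So $t\in\Omega_k$.

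In the second part, the inequality is necessary by Propositions~\ref{prop:dichotomy} and \ref{prop:obstruction}. Suppose that it holds. Then $k\geq4$. If $k=4$, then $s=1/2$ and the first part applies. If $k\geq5$, then $s$ is a limit of rationals that satisfy the inequality strictly. So $(s,\dots,s)\in\Omega_k$ by Proposition~\ref{prop:equal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
For existence, apply Theorem~\ref{thm:explicit} to four traces equal to $1/2$. If $k\leq3$, then $\sum_i t_i(1-t_i)\leq3/4$, so $\Omega_k$ is empty. Propositions~\ref{prop:dichotomy} and \ref{prop:obstruction} then rule out a transitive family.
\end{proof}

\begin{remark}\label{rmk:rational}
Let $t\in(0,1)^k$, and suppose $n\alpha_t$ is integral for some $n\geq1$. Then $t\in\Omega_k$ if and only if the canonical decomposition of $n\alpha_t$ contains no real root. Indeed, a real root gives an obstruction by \eqref{eq:real-summand}. If all the roots are imaginary, then they are proportional to $\alpha_t$ by Lemma~\ref{lem:close}. The canonical decomposition can be computed by the algorithm in \cite{DW-can}.
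\end{remark}

\subsection{Two further consequences}
Theorem~\ref{thm:generic} also applies to $M=B(H)$.

\begin{corollary}
Let $R$ act on a separable Hilbert space. There are four projections in $R$ such that the bounded operators leaving their ranges invariant are exactly the elements of $R'$. So the reflexive lattice that they generate consists of all projections of $R$.
\end{corollary}

The proof of Theorem~\ref{thm:generic} also extends the examples of \cite{HSWY} to all separable II$_1$ factors.

\begin{corollary}\label{cor:affiliated}
Every separable II$_1$ factor $M$ has a closed, densely defined, affiliated operator that commutes with no nonscalar element of $M$.
\end{corollary}

\begin{proof}
Take $R\subseteq M$ with $R'\cap M=\C$. Replace $\mathcal P_t$ by the algebra of operators affiliated with $R$, which is complete for convergence in measure \cite{Nel}. Define $\mathcal Z$ as before, using the commutant of an operator $T$ in place of $\End_M(p)$. An element $x$ commutes with $T$ exactly when $x\oplus x$ preserves the graph of $T$, and the graph projection depends continuously on $T$. So $\mathcal Z$ is closed.

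Given $T$, approximate it in measure by some $T'\in B$, where $B=B_j$ contains $u$. Construct $A$ as in Step 1, for any $n\geq d/\eps$. Perturb $T'e'$ to a matrix $Y\in A$ with distinct eigenvalues. The commutant $\A$ of $Y$ in $A$ has a separating line, spanned by the sum of an eigenbasis. With $s$ as in Lemma~\ref{lem:shrink}, the matrix $g_sYg_s^{-1}$ differs from $Y$ by a matrix of rank at most two, so it is still close to $T$ in measure. Every $x\in M$ commuting with it satisfies \eqref{eq:corner}. By Step 3, it lies outside $\mathcal Z$ when $\eps$ is small.
\end{proof}

\section{Stability of free projections}\label{sec:free}

Until the proof of Theorem~\ref{thm:free}, we fix $t\in\Omega_k\cap(0,1)^k$ with $q(\alpha_t)<0$, and a free family $p$ with trace vector $t$ generating $N$. We also fix dimension vectors $\alpha^{(n)}=(n,m_1,\dots,m_k)$ as in Proposition~\ref{prop:models}. The index $n$ always lies in $I$.

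\subsection{Subrepresentations of random representations}
For dimension vectors $\beta\leq\alpha$, let $Z_\beta\subseteq\Rep(\alpha)$ be the set of representations having a subrepresentation of dimension $\beta$. The pairs consisting of a representation and such a subrepresentation form a vector bundle over a product of Grassmannians, of total dimension $\dim\Rep(\alpha)+\eul\beta{\alpha-\beta}$. So $Z_\beta$ is closed and irreducible, and
\begin{equation}\label{eq:count}
Z_\beta=\Rep(\alpha)\quad\Longrightarrow\quad\eul\beta{\alpha-\beta}\geq0 .
\end{equation}
We treat small and large codimension in turn. The linear algebra in the first lemma is a form of an argument of Amitsur \cite{Ami}.

\begin{lemma}\label{lem:lowrank}
Let $Z_\beta$ have codimension $c$. Then $Z_{\beta'}=\Rep(\alpha)$ for some $\beta'$ with $\beta_i'=\beta_i$ for $i\geq1$ and $\beta_0\leq\beta_0'\leq\beta_0+2\sqrt c+1$.
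\end{lemma}

\begin{proof}
Identify $\Rep(\alpha)$ with $\Mat_{n,m}$, where $n=\alpha_0$ and $m=\sum_{i\geq1}\alpha_i$. Take the tangent space to $Z_\beta$ at a smooth point, and let $\K\subseteq\Mat_{m,n}$ be its annihilator for the trace pairing. Then $\dim\K=c$. We claim that there are subspaces $X\subseteq\C^n$ and $Y\subseteq\C^m$, with $\dim X+\dim Y\leq2\sqrt c+1$, such that every $K\in\K$ vanishing on $X$ has range in $Y$.

Start with $X=0$. Let $\K_X$ consist of the elements of $\K$ vanishing on $X$, and choose $v$ maximizing $\dim\K_Xv$. If this dimension exceeds $\sqrt c$, add $v$ to $X$ and repeat. Each such step lowers $\dim\K_X$ by more than $\sqrt c$, so there are at most $\sqrt c$ of them. When the process stops, put $Y=\K_Xv$. If $K\in\K_X$ and $Kv=0$, then $Kw\in Y$ for all $w$. Otherwise $\K_X(v+sw)$ would have larger dimension than $Y$ for small $s\neq0$. Adding this last $v$ to $X$ proves the claim.

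Let $S\subseteq\Mat_{n,m}$ be spanned by the matrices with range in $X$ and the matrices vanishing on $Y^\perp$. By the claim, no nonzero element of $\K$ annihilates $S$. So the addition map $Z_\beta\times S\to\Mat_{n,m}$ has surjective differential at some point, and is dominant. Hence a general representation is $G+H$ with $G\in Z_\beta$ and $\operatorname{rank}H\leq2\sqrt c+1$.

If $U$ is a subrepresentation of $G$ of dimension $\beta$, then adding the range of $H$ to $U_0$ gives a subrepresentation of $G+H$. There are finitely many possible dimension vectors $\beta'$, so one of the closed sets $Z_{\beta'}$ is the whole space.
\end{proof}

\begin{lemma}\label{lem:random}
There are $G^{(n)}=(G_1,\dots,G_k)\in\Rep(\alpha^{(n)})$ with the following properties.
\begin{enumerate}
\item For large $n$, each $G_i$ is injective and $\|G_i\|\leq3$.
\item The range projections $P_1,\dots,P_k$ of the $G_i$ converge in joint moments to $p$.
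\item For every $\eps>0$ there is $\delta>0$ such that, for large $n$, the Euclidean distance from $G^{(n)}$ to every $Z_\beta$ of codimension at least $\eps n^2$ is at least $\delta\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the entries be independent complex Gaussians of variance $1/n$. Then (1) holds almost surely by the standard norm bound \cite{DS}. The $P_i$ are independent and unitarily invariant, so (2) holds almost surely by Voiculescu's asymptotic freeness theorem \cite{Voi,HP}.

For (3), let $D=n\sum_i m_i=\dim\Rep(\alpha^{(n)})$, which is of order $n^2$. Below, $C_1,C_2,\dots$ depend only on $t$. The Gaussian density is at most $(n/\pi)^D$. So any ball of radius $\rho\sqrt n$ has probability at most $(\rho^2n^2)^D/D!\leq(C_1\rho)^{2D}$.

Let $Z=Z_\beta$ have dimension $d=D-c$. It is the closure of the image of the cubic map $(g,T_i,h_i)\mapsto(gT_ih_i)_i$, where $g\in\Mat_n$, $h_i\in\Mat_{m_i}$, and $T_i$ ranges over the matrices sending $\C^{\beta_i}$ into $\C^{\beta_0}$. By B\'ezout's theorem, $\deg Z\leq3^d$.

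Let $v_d$ be the volume of the unit ball of $\C^d$. The $2d$-dimensional volume of $Z$ in a ball of radius $r$ is at most $(\deg Z)v_dr^{2d}$. By Lelong's inequality it is at least $v_dr^{2d}$ if the ball is centered on $Z$; see \cite{Chi} for both facts. Let $0<\delta\leq1$, and take a maximal $\delta\sqrt n$-separated subset of the points of $Z$ of norm at most $(3\sqrt k+1)\sqrt n$. Comparing volumes, this subset has at most $(C_2/\delta)^{2d}$ points.

If all $\|G_i\|\leq3$, then $G^{(n)}$ has Euclidean norm at most $3\sqrt{kn}$. If it is also within $\delta\sqrt n$ of $Z$, then it is within $2\delta\sqrt n$ of one of the chosen points. The probability of that is at most
$$
(C_2/\delta)^{2d}(2C_1\delta)^{2D}\leq C_3^{\,n^2}\delta^{2c}.
$$
For $c\geq\eps n^2$ and $\delta$ small in terms of $\eps$, this is at most $e^{-n^2}$. There are at most $(n+1)^{k+1}$ choices of $\beta$. The Borel--Cantelli lemma, applied to each rational $\eps$, shows that (3) holds almost surely.
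\end{proof}

\subsection{Uniform stability}
The last paragraph of the next proof adapts Schofield's proof of Theorem~\ref{thm:schofield} to real dimension vectors.

\begin{proposition}\label{prop:stable}
For every $0<\eps<1/2$ there is $0<\eta<1$ with the following property. If $e,f_1,\dots,f_k$ are projections in $N$ with
$$
\eps\leq\tau(e)\leq1-\eps,\qquad f_i\leq p_i,\qquad\|(1-e)f_i\|_2\leq\eta,
$$
then $\sum_i\tau(f_i)\leq\tau(e)\sum_i t_i-\eta$.
\end{proposition}

\begin{proof}
Suppose this fails for every $\eta$. By Lemma~\ref{lem:random}(2), $N$ embeds in a tracial ultraproduct of the algebras $\Mat_n$, with $p_i$ represented by $P_i$. Projections lift to projections, and those under $p_i$ lift to projections under $P_i$. Lifting counterexamples with $\eta\to0$, we obtain a subsequence of $n$ and projections $e$ and $f_i\leq P_i$ in $\Mat_n$ with $\|(1-e)f_i\|_2\to0$. Let $\beta^{(n)}$ be the vector of ranks of $e,f_1,\dots,f_k$. We may assume that $\beta^{(n)}/n$ converges to a vector $\beta$ with
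\begin{equation}\label{eq:violate}
\eps\leq\beta_0\leq1-\eps,\qquad\sum_{i\geq1}\beta_i\geq\beta_0\sum_i t_i .
\end{equation}

Let $\pi_i$ be the projection of $\C^{m_i}$ onto the preimage of the range of $f_i$ under $G_i$. Put
$$
G_i'=G_i-(1-e)G_i\pi_i=G_i-(1-e)f_iG_i\pi_i .
$$
Then $G_i'$ maps the range of $\pi_i$ into the range of $e$, so $G'\in Z_{\beta^{(n)}}$. Since $\|G_i\|\leq3$, the Euclidean distance from $G'$ to $G^{(n)}$ is $o(\sqrt n)$. By Lemma~\ref{lem:random}(3), $Z_{\beta^{(n)}}$ has codimension $o(n^2)$. By Lemma~\ref{lem:lowrank}, after changing $\beta^{(n)}$ by $o(n)$, we may assume that every representation of dimension $\alpha^{(n)}$ has a subrepresentation of dimension $\beta^{(n)}$.

Proposition~\ref{prop:models} gives a representation $V$ of dimension $\alpha^{(n)}$ with $\dim\End(V)\leq n$. Let $U\subseteq V$ have dimension $\beta^{(n)}$. Both $\Hom(V,U)$ and $\Hom(V/U,V)$ embed in $\End(V)$, so the corresponding Euler forms are at most $n$. Put $\gamma=\alpha_t-\beta$. Dividing by $n^2$, and using \eqref{eq:count} as well, we get
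$$
\eul{\alpha_t}\beta\leq0,\qquad\eul\gamma{\alpha_t}\leq0,\qquad\eul\beta\gamma\geq0 .
$$

Now $\eul\gamma\beta-\eul\beta\gamma=\sum_{i\geq1}\beta_i-\beta_0\sum_i t_i$, which is nonnegative by \eqref{eq:violate}. Hence $\eul\gamma\beta\geq0$, and so
$$
q(\beta)=\eul{\alpha_t}\beta-\eul\gamma\beta\leq0,\qquad q(\gamma)=\eul\gamma{\alpha_t}-\eul\gamma\beta\leq0 .
$$
By Lemma~\ref{lem:close}, $\widehat\beta=\widehat\gamma$, so both equal $t$. But then $\eul\beta\gamma=\beta_0\gamma_0\,q(\alpha_t)<0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}
For $y\in N$ and $0<s<1$, the generalized singular value is
$$
\mu_s(y)=\inf\{\lambda\geq0\ |\ \tau(1_{(\lambda,\infty)}(|y|))\leq s\}.
$$
It is nonincreasing in $s$ and tends to $\|y\|$ as $s\to0$. By \cite[Lemma 2.5]{FK},
\begin{equation}\label{eq:fk}
\mu_{s+s'}(y+y')\leq\mu_s(y)+\mu_{s'}(y'),\qquad\mu_{s+s'}(yy')\leq\mu_s(y)\mu_{s'}(y').
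\end{equation}

\begin{lemma}\label{lem:tight}
For every $0<\eps<1/2$ there is $C_\eps\geq1$ such that $\mu_\eps(y)\leq C_\eps\,\mu_{1-\eps}(y)$ for all $y\in\End_N(p)$.
\end{lemma}

\begin{proof}
Take $\eta$ from Proposition~\ref{prop:stable} and put $L=2/\eta$. Let $\lambda>0$ satisfy $\mu_{1-\eps}(y)\leq\lambda<\mu_\eps(y)$. We claim that
\begin{equation}\label{eq:mass}
\tau\big(1_{[\lambda/L,\lambda L]}(|y|)\big)>\eta^2/4 .
\end{equation}
Suppose not. Put $y_i=yp_i=p_iyp_i$, and define approximate kernels and ranges by
\begin{align*}
e&=1_{[0,\lambda]}(|y|),& f_i&=p_i-1_{(\lambda,\infty)}(|y_i|),\\
e'&=1_{(\lambda,\infty)}(|y^*|),& f_i'&=1_{(\lambda,\infty)}(|y_i^*|).
\end{align*}
Then $f_i,f_i'\leq p_i$. The moduli of an element and of its adjoint have the same distribution, so
$$
\tau(e)+\tau(e')=1,\qquad\tau(f_i)+\tau(f_i')=t_i .
$$
By the choice of $\lambda$, both $\tau(e)$ and $\tau(e')$ lie in $[\eps,1-\eps]$.

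We have $\|yf_i\|\leq\lambda$, and hence $\|1_{(\lambda L,\infty)}(|y|)f_i\|\leq1/L$. The polar decomposition of $y_i$ gives $f_i'=yw_i$ with $\|w_i\|\leq1/\lambda$, and hence $\|1_{[0,\lambda/L)}(|y^*|)f_i'\|\leq1/L$. Since \eqref{eq:mass} fails, it follows that
$$
\|(1-e)f_i\|_2\leq1/L+\eta/2=\eta,\qquad\|(1-e')f_i'\|_2\leq\eta .
$$
Apply Proposition~\ref{prop:stable} to both families and add the results. This gives $\sum_i t_i\leq\sum_i t_i-2\eta$, which is absurd. So \eqref{eq:mass} holds.

Let $J=\lceil4/\eta^2\rceil$ and $C_\eps=(2L^2)^J$. If $\mu_\eps(y)>C_\eps\mu_{1-\eps}(y)$, then \eqref{eq:mass} applies to $\lambda=(2L^2)^{-j}\mu_\eps(y)$ for $1\leq j\leq J$. The resulting $J$ intervals are disjoint and have total spectral mass greater than one, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
We begin with the first statement. Put $m(y)=\mu_{1/2}(y)$ and $C=C_{1/8}$. Lemma~\ref{lem:tight}, applied with small $\eps$, shows that $m(y)>0$ for every nonzero $y\in\End_N(p)$. We claim that for $y,y'\in\End_N(p)$,
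\begin{equation}\label{eq:quasi}
m(y+y')\leq2C\max\{m(y),m(y')\},\qquad C^{-2}m(y)m(y')\leq m(yy')\leq C^2m(y)m(y').
\end{equation}
The two upper bounds follow from \eqref{eq:fk} and Lemma~\ref{lem:tight}.

For the lower bound, let $a=\mu_{7/8}(y)$ and $a'=\mu_{7/8}(y')$. The projections $f=1_{[a,\infty)}(|y|)$ and $f'=1_{[a',\infty)}(|y'|)$ have trace at least $7/8$. So does the kernel projection $f''$ of $(1-f)y'$. Thus $\tau(f'\wedge f'')\geq3/4$, and $\|yy'\xi\|\geq aa'\|\xi\|$ for all $\xi$ in the range of $f'\wedge f''$. It follows that $\tau(1_{[0,aa')}(|yy'|))\leq1/4$. Hence $m(yy')\geq aa'\geq C^{-2}m(y)m(y')$, by Lemma~\ref{lem:tight} again.

Now fix $x\in\End_N(p)$, and let $\C[x]\subseteq N$ be the commutative algebra that it generates. For $y\in\C[x]$, the limit
$$
\nu(y)=\lim_{j\to\infty}m(y^j)^{1/j}
$$
exists by \eqref{eq:quasi} and Fekete's lemma, and $C^{-2}m(y)\leq\nu(y)\leq C^2m(y)$. So $\nu$ vanishes only at $0$, and \eqref{eq:quasi} gives
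$$
\nu(yy')=\nu(y)\nu(y'),\qquad\nu(y+y')\leq2C^5\max\{\nu(y),\nu(y')\}.
$$
On $\C$, the function $\nu$ is the usual modulus. Therefore $\C[x]$ is a domain, and $\nu$ extends to its field of fractions with the same two properties. A positive power of such a function is an absolute value. By Ostrowski's theorem, no archimedean absolute value on $\C$ equivalent to the usual one extends to a larger field; see \cite[Chapters 2 and 3]{Cas} for both facts. Hence $x\in\C$.

For the second statement, let $t\in(0,1)^k\setminus\Omega_k$. If $N$ is not a factor, its center contains nonscalar endomorphisms. If $N$ is a factor, then $k\geq2$. Two free nontrivial projections generate an infinite dimensional algebra, so $N$ is of type II$_1$ and Theorem~\ref{thm:traces} applies.

Finally, $(2,1,1,1,1,1)$ is a Schur root by Theorem~\ref{thm:kac}(2), and $5\cdot\frac14>1$. So the first statement applies to five projections of trace $1/2$.
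\end{proof}

\end{document}
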